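\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Brouwer mapping classes relative to infinitely many orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend homotopy Brouwer theory to closed discrete invariant sets with infinitely many orbits. For \emph{tame} classes, which include all classes with finitely many orbits and all flow classes, we give a total conjugacy invariant: a word in annular braids and insertions, taken up to four explicit relations. The main tool is a Jordan--H\"older theorem for invariant disks. We show that classes which are not tame exist. Every class, tame or not, is a direct limit of classes with finitely many orbits, and this gives a less explicit total invariant in general.
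\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Homotopy Brouwer theory}

Let $h$ be a Brouwer homeomorphism, that is, an orientation preserving homeomorphism of the plane with no fixed point. Each orbit of $h$ is infinite, closed and discrete. Let $\Or$ be any non-empty invariant set which is closed and discrete. We call the isotopy class $f=[h;\Or]$ of $h$ relative to $\Or$ a \emph{Brouwer mapping class}, or simply a class. It is \emph{finite} if $\Or$ consists of finitely many orbits. Two classes are \emph{conjugate} if an orientation preserving homeomorphism of the plane carries one to the other. Whatever the number of orbits, this is conjugacy in the mapping class group of the plane minus $\Z$.

\subsection*{Finitely many orbits}

Handel \cite{Handel} founded the theory and classified the classes with one or two orbits. Le Roux \cite{LeRoux} treated three orbits. With four orbits there are infinitely many classes. Bavard \cite[Theorem 2.13]{Bavard} proved that they are classified by a \emph{diagram with walls} together with a \emph{tangle}, which is a curve on the twice punctured cylinder up to a Dehn twist. Schuback \cite{Schuback} recently recovered and refined Handel's results using transverse foliations. All these works assume that the class is finite, and we know of no published classification with infinitely many orbits.

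\subsection*{Subclasses and chains}

A \emph{subclass} of $f$ is, roughly, an open disk which is invariant up to isotopy. Its boundary need not be properly embedded. We call $f$ \emph{tame} if it is an increasing union of finite subclasses. Finite classes are tame, and so is a fixed point free flow relative to any closed discrete set of orbits.

To understand such unions it is not enough to classify finite classes. We need to know all the ways in which one of them can sit inside another. The simplest way is to add one orbit behind a reducing line. We call a succession of such steps a \emph{chain}.

\begin{theorem*}\emph{\textbf{\ref{theo:chains}}}
Every finite class is obtained from each of its subclasses by a chain. This chain is unique up to two kinds of elementary moves.
\end{theorem*}

\subsection*{A total conjugacy invariant for tame classes}

We record a chain by a \emph{word} with two kinds of letters. An \emph{insertion} says where the new orbit is added. A \emph{braid} changes the coordinates at infinity between two insertions. We define an equivalence of words by four relations which make no reference to dynamics.

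\begin{theorem*}\emph{\textbf{\ref{theo:main}}}
Every tame Brouwer mapping class, with finitely or infinitely many orbits, is described by a word. Two tame classes are conjugate if and only if their words are equivalent.
\end{theorem*}

Bavard's tangle is the braid in a word with four insertions. With infinitely many orbits no invariant can be as simple as hers: conjugacy of flow classes is already as complicated as isomorphism of countable linear orders (Proposition \ref{prop:orders}).

\subsection*{Classes which are not tame}

Tameness is not automatic (Proposition \ref{prop:wild}). However, every class is a direct limit of finite classes if inclusions are replaced by coverings, and this direct system is a total invariant up to intertwining (Theorem \ref{theo:general}). Two things are left open. We have no description by elementary moves for classes which are not tame, and we do not determine which words come from Brouwer homeomorphisms.

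Our proofs rest on Handel's and Bavard's results on reducing lines and adjacency areas. Intertwining of direct systems goes back to Bratteli \cite{Bratteli}, and our relations resemble Birman's moves on plats \cite{Birman}.

Section \ref{sec:tools} gathers the tools and Section \ref{sec:results} contains the precise statements. The other sections contain the proofs.

\section{Tools of homotopy Brouwer theory}\label{sec:tools}

Let $f=[h;\Or]$ be a class. Points of $\Or$ are called \emph{marked}, and a set with no marked point is called \emph{empty}.

\subsection{Arcs, disks and lines}

An \emph{arc} is simple, joins two distinct marked points and meets no other one. A \emph{disk} is a closed topological disk with at least two marked points, none on its boundary. A \emph{line} is a properly embedded copy of $\R$ in the plane which avoids $\Or$. A \emph{half-plane} is the closure of one side of a line.

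We put on $\R^2-\Or$ a complete hyperbolic metric of the first kind. We represent arcs, disks and essential lines by geodesic ones, so that $f$ acts on them. Lifts of homeomorphisms to $\Hy$ extend to the circle at infinity. A mapping class is determined by such an extension, and also by its action on arcs. We use the following standard facts; see \cite{Handel,Matsumoto,LeRoux,CC} for the underlying hyperbolic geometry.

\begin{description}
\item[(G1)] (Straightening principle, \cite[Lemma 1.1]{Bavard}.) Given two locally finite families, each made of pairwise non-crossing arcs and lines, some representative of $f$ maps each member $\gamma$ onto $f(\gamma)$.
\item[(G2)] A finite family of arcs and disks with connected union lies in a smallest disk, its \emph{hull}. The hull is isotopic to a regular neighborhood of the union with its holes filled in.
\item[(G3)] Suppose that both sides of a line contain infinitely many marked points. Then each side is the union of the disks it contains, so these disks determine the line. A mapping class preserving the line is determined by its action on the arcs of the two sides.
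\item[(G4)] Each lift of an empty half-plane $H$ converges to a single point $\xi$ of the circle, and $\xi$ determines $H$ up to isotopy. If $\xi$ lies in the closure of a lift $\wt X$ of a side $X$ of a line, then $H$ can be isotoped into $X$ so that this lift of $H$ goes into $\wt X$.
\end{description}

For (G4), note that $H$ is isotopic to a thin neighborhood of the end of a geodesic ray. A ray ending at $\xi$ eventually lies in $\wt X$ or is asymptotic to one of its boundary lines.

\subsection{Reducing lines and half streamlines}

A \emph{reducing line} has marked points on both sides and is preserved by $f$, together with each of its sides. A \emph{homotopy translation arc} is an arc $\alpha$ from a point $x$ to $f(x)$ whose iterates do not cross each other. The union of these iterates is a \emph{streamline}. The unions over $n\geq n_0$ and over $n\leq n_0$ are \emph{forward} and \emph{backward half streamlines}. They are \emph{proper} if they are locally finite in the plane.

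We use four results on finite classes. The numbering of \cite{Bavard} is that of the arXiv version.

\begin{description}
\item[(H1)] A class with one orbit is conjugate to a translation, and its homotopy translation arcs are the iterates of a single one (\cite{Handel}, see Corollary 6.3).
\item[(H2)] If there are at least two orbits, some reducing line has exactly one orbit on one side (\cite[Corollary 2.11 and its proof]{Bavard}).
\item[(H3)] Given finitely many disjoint reducing lines, possibly none, there is a family of proper half streamlines which avoid them and are pairwise disjoint near infinity, with a forward and a backward one for each orbit (\cite[Theorem 1.2 and Proposition 2.3]{Bavard}).
\item[(H4)] In such a family, take a maximal set of forward half streamlines which are consecutive at infinity. Let $A$ be a half-plane neighborhood of their ends with no other marked points, that is, an \emph{adjacency area}. Then every proper forward half streamline of one of these orbits eventually lies in $A$. The same holds backward (\cite[Lemma 4.6]{Handel}, \cite[Proposition 3.2]{Bavard}).
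\end{description}

\subsection{The group of a class}

The \emph{group} $G$ of $f$ consists of all lifts to $\Hy$ of all powers of $h$. Its action on the circle depends only on $f$. A lift of $h^n$ has \emph{degree} $n$, and the elements of degree zero form the deck group $F$. The parabolic fixed points of $F$ are the \emph{cusps}. They are dense, and their circular order does not depend on the metric. A \emph{meridian} is the positive generator of the stabilizer of a cusp.

An element $\tau$ of degree one fixes no cusp. If it has fixed points on the circle, we call the components of their complement \emph{$\tau$-intervals}. Two cusps lie in the same $\tau$-interval exactly when one lies in a closed interval between consecutive points of the $\tau$-orbit of the other. This relation therefore depends only on the action on the ordered set of cusps.

\begin{lemma}\label{lem:cover}
Let $K\subset G$ be generated by an element $\tau$ of degree one and a non-empty set $M$ of meridians. Then $K$ is the group of a Brouwer mapping class with at most $|M|$ orbits. The meridians of this class are the $K$-conjugates of the elements of $M$, and its cusps carry the induced circular order.
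\end{lemma}

\begin{proof}
The group $K\cap F$ is generated by the meridians $\tau^nm\tau^{-n}$, with $m\in M$ and $n\in\Z$. Fill in the corresponding punctures of $\Hy/(K\cap F)$. This gives a simply connected surface $P$ with a continuous map to the plane. The filled points form the preimage of $\Or$, which is closed and discrete.

The element $\tau$ induces an orientation preserving homeomorphism of $P$ lying over $h$. It has no fixed point, so $P$ is not a sphere. Hence $P$ is a plane, and we have a Brouwer homeomorphism with the stated group.
\end{proof}

\subsection{Translations and annular braids}

Let $T(x,y)=(x+1,y)$ and $Z_k=\Z\times\{1,\dots,k\}$. We call $[T;Z_k]$ the \emph{model}, and any conjugate class a \emph{translation class}. Its group is the fundamental group of the punctured cylinder $(\R^2-Z_k)/T$. We give this cylinder a metric of finite area, so that the group is Fuchsian.

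A simple closed curve separating the two ends of the cylinder defines a conjugacy class of elements of degree one. If the curve is parallel to an end, these elements are parabolic, and we call them \emph{boundary elements}. Otherwise they are hyperbolic. A \emph{slicing} is a decomposition of the cylinder along such curves into $k$ once punctured annuli, the \emph{slices}.

Consider the homeomorphisms of the plane which commute with $T$, preserve $Z_k$ and are supported in $\{0<y<k+1\}$. Their isotopy classes form the annular braid group $\B_k$. It acts transitively on slicings. The group $\B_1$ is infinite cyclic, generated by the shift $\rho$ of $Z_1$. Putting one strip above another embeds $\B_k\times\B_l$ in $\B_{k+l}$.

\subsection{Subclasses}

\begin{definition}[Subclass]
A \emph{subclass} of $f$ is an open set $U$, the union of the interiors of an increasing sequence of disks, such that a disk $D$ lies in $U$ if and only if $f(D)$ does.
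\end{definition}

A subclass is determined by the isotopy classes of its disks, so the notion does not depend on the metric.

Let $\wt U$ be a \emph{lift} of $U$, that is, a component of the preimage of $U-\Or$ in $\Hy$. It is the interior of the convex hull of its cusps, and its stabilizer in $F$ is generated by meridians. Choose a lift of $h$ which takes the cusps of one lifted disk of $\wt U$ to those of another lifted disk of $\wt U$. Applying this to larger and larger disks shows that it preserves the set of cusps of $\wt U$. So Lemma \ref{lem:cover} applies to the stabilizer $G_U\subset G$ of this set.

The surface $U-\Or$ is the interior of the convex core of $\Hy/(G_U\cap F)$. Therefore \emph{$U$ is itself a Brouwer mapping class}, with group $G_U$. Its arcs, disks and subclasses are those of $f$ which lie in $U$. When we work inside $U$, we give it its own metric of the first kind and speak of the \emph{circle of $U$}.

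An invariant family of arcs or disks, any two of which are joined by a finite sequence of intersecting members, \emph{generates} a subclass. This is the union of the hulls of its finite connected subfamilies. A subclass with one orbit is a \emph{strand}. By (H1), the strands are the subclasses generated by streamlines.

Each side of a reducing line is a subclass, by (G3). We identify it with the class obtained by forgetting the marked points of the other side.

\section{Description of the results}\label{sec:results}

\subsection{Tame classes and chains (Section \ref{sec:chains})}

\begin{definition}[Tame class]
A class is \emph{tame} if each disk lies in a finite subclass.
\end{definition}

This holds if each compact set lies in an $h$-invariant open topological disk which meets finitely many orbits of $\Or$. For the time one map of a flow without fixed point, the union of the flow lines through a large round disk is such a set.

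Let $U\subset W$ be finite subclasses. We write $W=U+Y$ if $W$ has a reducing line whose sides are $U$ and a strand $Y$. We also write $Y=\varnothing+Y$. A \emph{chain} from $U$ to $V$ is a sequence $U=V_0\subset V_1\subset\dots\subset V_m=V$ with $V_i=V_{i-1}+Y_i$. We allow two \emph{moves} on chains.

\begin{description}
\item[(C)] \emph{Commutation.} If the strands $Y_{i+1}$ and $Y_{i+2}$ are both sides of reducing lines of $V_{i+2}$, add them in the other order.
\item[(B)] \emph{Braiding.} Suppose that $V_{i+k}$ has a reducing line with $V_i$ on one side, and that the other half-plane is identified with $\{y\geq0\}$ or $\{y\leq k+1\}$ in the model $[T;Z_k]$. If $V_i=\varnothing$, suppose instead that $V_{i+k}$ is the model. Suppose also that $Y_{i+1},\dots,Y_{i+k}$ are the horizontal slices, in order. Any $\beta\in\B_k$ extends by the identity to a homeomorphism which commutes with the class $V_{i+k}$, by (G3). Replace the intermediate terms by their images.
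\end{description}

\begin{theorem}\label{theo:chains}
Let $V$ be a finite class, and let $U$ be a subclass of $V$ or $\varnothing$. There is a chain from $U$ to $V$. Any two such chains differ by finitely many moves \emph{(C)} and \emph{(B)}.
\end{theorem}

\subsection{Words and the classification (Sections \ref{sec:words} and \ref{sec:classification})}

\subsubsection{Letters and relations}

A \emph{type} is a finite cyclically ordered set of \emph{positions}, half with sign $+$ and half with sign $-$. Between consecutive positions lie the \emph{gaps}. The empty type has one gap. A \emph{block} is a maximal run of positions with the same sign. We number the positions of a positive block counterclockwise and those of a negative block clockwise.

There are two kinds of \emph{letters}. Each goes from one type to another.

\begin{itemize}
\item A \emph{braid} is an isomorphism of types together with an element of $\B_k$ for each block of size $k$. It \emph{respects} a gap if the gap lies between two blocks, or if the gap cuts a block into $k$ and $l$ positions and the component on this block lies in $\B_k\times\B_l$.
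\item The \emph{insertion} $a_g^\varepsilon$ puts two new consecutive positions in the gap $g$, with signs $\varepsilon,-\varepsilon$ in counterclockwise order. The gap between them is its \emph{inner gap}.
\end{itemize}

A \emph{stack} is a sequence of insertions with the same sign, in which each one after the first is made in the inner gap of the previous one.

We read letters from left to right and impose the following relations. In each of them, the final types of the two sides are identified in the obvious way.

\begin{description}
\item[(R0)] Consecutive braids may be multiplied, and the trivial braid may be omitted. The two insertions in the empty type are equal.
\item[(R1)] If the braid $\beta$ respects $g$, then $\beta\,a_g^\varepsilon=a_g^\varepsilon\,\hat\beta$. Here $\hat\beta$ is $\beta$ on the old positions and is trivial on the new ones.
\item[(R2)] Two consecutive insertions may be made in the other order, unless the second is made in the inner gap of the first.
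\item[(R3)] If $A$ is a stack of $k$ insertions and $\beta\in\B_k$, then $A\,(\beta,\beta)=A$. Here $(\beta,\beta)$ is $\beta$ on the $k$ new positive positions, $\beta$ on the $k$ new negative ones, and trivial elsewhere.
\end{description}

We write $u\equiv v$ if two finite sequences of letters differ by finitely many applications of these relations.

\begin{definition}[Words]
A \emph{word} is an infinite sequence of composable letters which starts from the empty type. Two words are \emph{blockwise equal} if they can be cut into finite pieces $u_1u_2\cdots$ and $v_1v_2\cdots$ with $u_i\equiv v_i$ for every $i$. Two words are \emph{equivalent} if some word is blockwise equal to both.
\end{definition}

A word may have only finitely many insertions. The braids after the last one then do not affect its equivalence class.

\subsubsection{The words of a class}

A \emph{frame} of a finite class is a family of half streamlines as in (H3), each with a base point chosen anywhere in its orbit. Only the germs at infinity of the half streamlines are recorded. They are cyclically ordered, and we give the sign $+$ to the forward ones. We label them by the positions of a type, so that each gap corresponds to an empty sector at infinity.

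By (G1) and the Alexander trick, a neighborhood of a block of size $k$ is identified near infinity with the right or left end of the model. The $j$-th half streamline corresponds to $y=j$, and the $n$-th iterate of its base point to $(n,j)$. Letters act on framed classes as follows.

\begin{itemize}
\item A braid $\beta$ \emph{leads} from $(U,\ff)$ to $(U,\ff\beta)$. The frame $\ff\beta$ is obtained by precomposing these identifications with the components of $\beta$.
\item Let $W=U+Y$. A frame $\fg$ of $W$ is \emph{adapted} if it avoids the reducing line and its two base points in $Y$ coincide. It then restricts to a frame $\ff$ of $U$. The insertion which adds the two positions of $Y$ \emph{leads} from $(U,\ff)$ to $(W,\fg)$.
\end{itemize}

A word \emph{describes} $f$ if there are framed finite subclasses $(V_n,\ff_n)$, with $V_0=\varnothing$, such that the $n$-th letter leads from $(V_{n-1},\ff_{n-1})$ to $(V_n,\ff_n)$ and every disk lies in some $V_n$.

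\begin{theorem}\label{theo:main}
A Brouwer mapping class is described by a word if and only if it is tame. If the words $w$ and $w'$ describe $f$ and $f'$, then $f$ and $f'$ are conjugate if and only if $w$ and $w'$ are equivalent.
\end{theorem}

\noindent\textbf{Example.} Start with a stack of two insertions, which gives two blocks of size two. Make an insertion inside the negative block. Then apply $\beta\in\B_2$ to the positive block of size two, and make an insertion inside it. By (R1) and (R3), only the double coset of $\beta$ modulo $\B_1\times\B_1$ matters. This double coset is the image under $\beta$ of the middle horizontal curve of the twice punctured cylinder, up to twists about that horizontal curve. It is the tangle of \cite{Bavard}.

\subsection{Scope of the classification (Section \ref{sec:scope})}

\begin{prop}\label{prop:orders}
There is a continuous map $L\mapsto w_L$ from linear orders on $\N$ to words such that $w_L$ describes a flow class $f_L$, and $f_L$ is conjugate to $f_{L'}$ if and only if $L$ and $L'$ are isomorphic.
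\end{prop}

By a theorem of Friedman and Stanley \cite{FS}, isomorphism of arbitrary countable structures is Borel reducible to isomorphism of countable linear orders. In particular, no Borel assignment of real numbers to words classifies tame classes.

\begin{prop}\label{prop:wild}
There is a Brouwer mapping class which is not tame.
\end{prop}

A \emph{covering} $V\to V'$ between classes is an injective homomorphism of their groups which preserves degrees, sends meridians to meridians, and preserves the circular order of the corresponding cusps. Two sequences of coverings $V_1\to V_2\to\cdots$ and $V'_1\to V'_2\to\cdots$ are \emph{intertwined} if, after passing to subsequences, there are coverings $V_n\to V'_n\to V_{n+1}$ whose successive compositions are the given ones.

\begin{theorem}\label{theo:general}
Every Brouwer mapping class is the limit of a sequence of coverings between finite classes, in the sense that its group and its ordered set of cusps are the direct limits of theirs. Two classes are conjugate if and only if their sequences are intertwined. The group of a class is always locally free, and it is free if the class is tame.
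\end{theorem}

\section{Chains of subclasses}\label{sec:chains}

All classes in this section are finite. We say that $W=U+Y$ \emph{along $\tau$} if lifts $\wt U$ and $\wt Y$ have been chosen on the two sides of a lift of the reducing line, and $\tau$ is the unique element of degree one preserving that lift. By van Kampen's theorem,
\begin{equation}\label{eq:amalgam}
G_W=G_U*_{\langle\tau\rangle}G_Y .
\end{equation}
In particular, the two lifts determine $W$.

\subsection{The last strand of a chain}

Let $V=V'+E$ with $V'\neq\varnothing$, and let $\Delta$ be the reducing line. By (H1) and (H3), the streamline of $E$ is proper in $V$. On one side it bounds an empty strip together with $\Delta$, and its other side is empty. We call the corresponding boundary elements of $E$ \emph{inner} and \emph{outer}, respectively.

Let $\Tr$ be the tree dual to the lifts of $\Delta$. Its vertices are the lifts of $V'$ and of $E$.

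\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item An outer element has exactly one fixed point on the circle of $V$.
\item An inner element $\tau$ of $\wt E$ preserves a lift of $\Delta$. The open interval cut off by this lift on the side of $\wt E$ is a $\tau$-interval.
\item Suppose that an element of degree one fixes a vertex $v$ of $\Tr$ which is a lift of $V'$. Then every edge it fixes has $v$ as an endpoint. In particular it fixes no other lift of $V'$, and it is not outer.
\end{enumerate}
\end{lemma}

\begin{proof}
A lift of the empty strip is bounded by a lift of $\Delta$ and by a sequence of arcs joining cusps $p_n=\tau^n(p_0)$. Cusps are dense and the strip is empty, so the $p_n$ converge to the two endpoints of the lift of $\Delta$ as $n\to\pm\infty$. This gives (2). For a lift of the empty side of the streamline, the same argument shows that the two limits coincide. This gives (1).

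By (2), an element of degree one fixes at most one edge at each lift of $E$. Its fixed set in $\Tr$ is a subtree, which proves the first part of (3). An outer element fixes a lift of $E$ and, by (1), no edge. So it cannot fix $v$.
\end{proof}

\begin{lemma}\label{lem:persist}
Let $V=V'+E$ along $\tau$. Let $\Delta'$ be a reducing line of $V'$ with sides $X$ and $X'$, and suppose that $\tau$ preserves a lift $\wt X\subset\wt{V'}$. Assume that $X'$ is a strand, or that $\tau$ has only one fixed point on the circle of $V'$. Then $V$ has a reducing line whose sides are $X'$ and $X+E$, the sum being along $\tau$.
\end{lemma}

\begin{proof}
Forget the orbit of $E$. We get the class $V'$, in which the half-plane $H$ of $E$ is empty. The element $\tau$ preserves a lift of $H$, hence fixes its limit $\xi$ on the circle of $V'$.

We claim that $\xi$ lies in the closure of $\wt X$. If $\xi$ is the only fixed point of $\tau$, the $\tau$-orbit of any cusp of $\wt X$ converges to it. Suppose now that $X'$ is a strand and that the claim fails. Then $\xi$ lies in the open interval cut off by a boundary line of $\wt X$. So $\tau$ preserves this line, and $\xi$ contradicts Lemma \ref{lem:tree}(2) for $V'=X+X'$.

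By (G4), we may isotope $\Delta'$ so that $H$ lies on the side of $X$, with the chosen lift of $H$ inside $\wt X$. Now restore the orbit of $E$. The disks on the other side of $\Delta'$ are those of $X'$, and they form an invariant family. By (G3), $\Delta'$ is a reducing line of $V$. The line $\Delta$ cuts its remaining side into $X$ and $E$.
\end{proof}

The next lemma plays the role of Bavard's lemma on two reducing lines with infinitely many intersections \cite[Section 4.2]{Bavard}. Here one of the two streamlines need not be proper.

\begin{lemma}\label{lem:strip}
Let $V=V'+E$, and let $Y$ be a strand not contained in $V'$. Then $Y$ and $E$ lie in a subclass $B$ which is a translation class. In the cylinder of $B$ they correspond to once punctured annuli, and the annulus of $E$ contains an end of the cylinder on its outer side.
\end{lemma}

\begin{proof}
We may assume $Y\neq E$. Let $\alpha$ and $\eta$ be homotopy translation arcs of $Y$ and $E$, and let $\Gamma$ be the family of their iterates.

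The arc $\alpha$ meets the streamline of $E$, since otherwise it could be isotoped into $V'$. This streamline is proper, so $\alpha$ meets only finitely many of its arcs. Thus $\Gamma$ is connected and each of its arcs meets only finitely many others. Let $B$ be the subclass generated by $\Gamma$.

The family $\Gamma$ is locally finite in $B$. Indeed, each disk of $B$ lies in the hull of a finite connected subfamily $\Gamma_0$. All but finitely many arcs of $\Gamma$ avoid the arcs of $\Gamma_0$ and have their endpoints outside this hull. Such arcs avoid the hull.

By (G1), a representative $g$ of the class $B$ permutes the arcs of $\Gamma$. Let $\widehat\Gamma$ be the union of these arcs and of the bounded components of their complement. It contains all marked points of $B$. It is a locally finite complex whose cells are permuted freely by $g$, with finitely many orbits.

The remaining complementary components are empty open half-planes. After an isotopy supported in them, $g$ acts freely, properly and cocompactly on a closed regular neighborhood $N$ of $\widehat\Gamma$. The surface $N$ is simply connected, so $N/g$ is a compact annulus. Hence $N$ is a strip whose complement consists of two empty open half-planes, and $g$ is isotopic to a translation.

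The two streamlines project to simple loops of the cylinder. The outer side of the streamline of $E$ is empty, so its loop cuts off an end.
\end{proof}

\subsection{Exchanging strands}

\begin{definition}[Adjacent strand]
Let $U$ be a subclass and $Y$ a strand, with chosen lifts. We say that $Y$ is \emph{adjacent to $U$ along $\tau$} if:
\begin{itemize}
\item $\tau$ belongs to $G_U$ and is a boundary element of $G_Y$;
\item the $\tau$-interval which contains the cusps of $\wt Y$ contains no cusp of $\wt U$.
\end{itemize}
\end{definition}

The cusps of $\wt Y$ do lie in a single $\tau$-interval, because $\tau$ is parabolic in $G_Y$. If $W=U+Y$ along $\tau$, then $Y$ is adjacent to $U$ along $\tau$, by Lemma \ref{lem:tree}(2). Adjacency depends only on the order of the cusps, so it can be checked in any subclass with a lift containing $\wt U$ and $\wt Y$.

\begin{lemma}[Exchange]\label{lem:exchange}
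Let $U\neq\varnothing$ be a subclass of $V$, and let $Y\subset V$ be adjacent to $U$ along $\tau$. Every chain from $U$ to $V$ can be changed by moves into a chain whose first step is $U+Y$ along $\tau$.
\end{lemma}

\begin{proof}
We use induction on the length of the chain. If the length is zero, there is no adjacent strand. Otherwise let $V=V'+E$ be the last step, and let $v$ be the lift of $V'$ which contains $\wt U$. The element $\tau$ fixes $v$.

\medskip\noindent\textbf{First case: $Y\subset V'$.} The element $\tau$ fixes the lift of $V'$ which contains $\wt Y$. By Lemma \ref{lem:tree}(3), this lift is $v$. So $Y$ is adjacent to $U$ inside $V'$, and the induction hypothesis applies.

\medskip\noindent\textbf{Second case: $Y\not\subset V'$.} Let $B$ be given by Lemma \ref{lem:strip}, with $\wt B\supset\wt Y$. Draw its cylinder with $E$ at the top, and let $c$ be the lower boundary curve of $E$.

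\smallskip\noindent\emph{Step 1: we may assume that $\tau$ represents the bottom end of $B$.} The element $\tau$ is represented by a boundary curve $\gamma$ of the annulus of $Y$. If $B\neq E$, the line of $B$ lying over $c$ is $\Delta$, by (G3). If $\gamma$ crossed $c$ essentially, the lifts of $c$ crossed by the axis of $\tau$ would therefore form a line of $\Tr$ translated by $\tau$. This is impossible, since $\tau$ fixes $v$. Nor is $\gamma$ parallel to the top end, since $\tau$ is not outer.

So $\gamma$ is $c$ or lies below $c$. The annulus of $Y$ lies above $\gamma$, because $Y\not\subset V'$. We replace $B$ by its part above $\gamma$.

Choose a slicing $Y_1,\dots,Y_k,Y_{k+1}=E$ of $B$, numbered from the bottom, with $k\geq0$. Choose lifts in $\wt B$ so that $\tau_0=\tau$ preserves $\wt Y_1$, and so that $\wt Y_i$ and $\wt Y_{i+1}$ share a boundary element $\tau_i$.

\smallskip\noindent\emph{Step 2: we can start the chain with $Y_1,\dots,Y_k$.} Put $U_0=U$. Since $\tau_0$ is parabolic in $G_B$, all cusps of $\wt B$ lie in the $\tau_0$-interval of $\wt Y$. So $Y_1$ is adjacent to $U_0$ along $\tau_0$.

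Suppose that $i\leq k$ and that $Y_i$ is adjacent to $U_{i-1}$ along $\tau_{i-1}$. Since $Y_i\subset V'$, the first case lets us take $U_i=U_{i-1}+Y_i$, along $\tau_{i-1}$, as the next term. This does not change the last step of the chain.

The element $\tau_i$ is outer for this sum. By Lemma \ref{lem:tree}(1), all cusps of $\wt U_i$ lie in the $\tau_i$-interval of $\wt Y_i$. The cusps of $\wt Y_{i+1}$ lie in another $\tau_i$-interval, because in $B$ the axis of $\tau_i$ separates $\wt Y_i$ from $\wt Y_{i+1}$. So $Y_{i+1}$ is adjacent to $U_i$ along $\tau_i$, and we can continue.

\smallskip\noindent\emph{Step 3: we can add $E$ immediately afterwards.} The element $\tau_k$ is inner for $\wt E$, so it fixes an edge of $\Tr$ at $\wt E$. It belongs to $G_{U_k}$, so it also fixes $v$. By Lemma \ref{lem:tree}(3), $V=V'+E$ along $\tau_k$.

Suppose that $V'\neq U_k$, and let $V'=X+X'$ be the previous step. Then $\tau_k\in G_X$ and $X'$ is a strand. By Lemma \ref{lem:persist}, a move (C) exchanges the last two steps, and $E$ is still added along $\tau_k$. Repeating this, we bring $E$ down until $U_{k+1}=U_k+E$.

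\smallskip\noindent\emph{Step 4: we change the slicing of $B$.} For $1\leq i\leq k$, the element $\tau_i$ has only one fixed point on the circle of $U_i$. We can therefore apply Lemma \ref{lem:persist} $k$ times to the line between $U$ and $Y_1$. We get a reducing line of $U_{k+1}$ with $U$ on one side. By \eqref{eq:amalgam}, the other side has group $G_B$, so it is $B$.

Forget the orbits of $U$. The side of $U$ becomes an empty half-plane of $B$, with a lift converging to a fixed point of $\tau$. This fixed point is unique. By (G4), the half-plane is isotopic to the one which lies over the bottom end of the cylinder. So the move (B) applies to the first $k+1$ steps.

The annulus of $Y$ contains the bottom end, so it is the first slice of some slicing. A move (B) produces this slicing, and the first step becomes $U+Y$. The lift of $Y$ in $\wt B$ preserved by $\tau$ is $\wt Y$, so the sum is along $\tau$.
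\end{proof}

\begin{lemma}\label{lem:root}
Let $Y$ be any strand of $V$. Every chain from $\varnothing$ to $V$ can be changed by moves into a chain which starts with $Y$.
\end{lemma}

\begin{proof}
Fix the chain, and call a strand \emph{initial} if the conclusion holds for it. By Lemma \ref{lem:exchange}, followed by a move (C) on the first two steps,
\begin{equation}\label{eq:initial}
\text{a strand adjacent to an initial strand is initial.}
\end{equation}
We use induction on the length. For length one, $Y=V$ by (H1). Otherwise let $V=V'+E$ be the last step. All strands of $V'$ are initial, by induction.

Next we show that $E$ is initial. Take half streamlines avoiding $\Delta$, by (H3). Consider the one which is next to an end of $\Delta$ on the side of $V'$, and let $Y'$ be the strand generated by its streamline. The sector between this half streamline and $\Delta$ is empty and invariant near infinity. So the element of degree one which preserves a lift of $\Delta$ also preserves the neighboring lift of $Y'$. By Lemma \ref{lem:tree}(2), $E$ is adjacent to $Y'$, hence initial.

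Finally let $Y\not\subset V'$. Take $B$ from Lemma \ref{lem:strip} and a slicing $Y_1,\dots,Y_k,E$ of $B$. Its first slice is initial. By Lemma \ref{lem:exchange}, we can make the chain begin by adding these slices in order. A move (B) replaces them by a slicing which has $Y$ among its slices. The first new slice is initial, and so are the others by \eqref{eq:initial}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:chains}}

By (H2) and induction, every finite class has a chain from $\varnothing$. Take such chains for $U$ and for $V$. By Lemma \ref{lem:root} and repeated use of Lemma \ref{lem:exchange}, we can make the chain of $V$ begin with the chain of $U$. The terms agree at each step, by \eqref{eq:amalgam}. The remainder is a chain from $U$ to $V$.

Given two chains from $U$ to $V$, the same two lemmas change the first into the second, one step at a time. \qed

\begin{corollary}\label{cor:compact}
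Let $(V_n)$ be an increasing sequence of subclasses of any class, such that every disk lies in some $V_n$. Then every finite subclass $U$ lies in some $V_n$.
\end{corollary}

\begin{proof}
Take a disk $D\subset U$ containing two consecutive points of each orbit of $U$. Its iterates generate a subclass with the same orbits as $U$. A chain from this subclass to $U$ has length zero, so the two are equal. Hence any $V_n$ containing $D$ contains $U$.
\end{proof}

\section{Words between finite classes}\label{sec:words}

\subsection{Frames and letters}

\begin{lemma}\label{lem:frames}
Any two frames of a finite class differ by a unique braid.
\end{lemma}

\begin{proof}
Consider a block of size $k$ of the first frame. By (H4), the corresponding half streamlines of the second frame eventually lie in its neighborhood. Read their arcs in the model, and make them geodesic for a $T$-invariant metric. Their iterates do not cross. We get $k$ disjoint simple loops in the cylinder, one through each puncture, each going once around. The base points give a lift of each puncture to $Z_k$. These data, taken up to isotopy, are equivalent to this part of the second frame.

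The group $\B_k$ acts transitively on such systems of loops. The stabilizer of the horizontal system is $\B_1^k$, and this group acts simply transitively on the choices of lifts.
\end{proof}

\begin{lemma}\label{lem:letter}
Suppose that the same letter leads from $(U,\ff)$ to $(W,\fg)$ and from $(U',\ff')$ to $(W',\fg')$. For every conjugacy from $(U,\ff)$ to $(U',\ff')$ there is a conjugacy from $(W,\fg)$ to $(W',\fg')$ which agrees with it on the arcs of $U$.
\end{lemma}

\begin{proof}
For a braid we keep the same conjugacy. For an insertion in the empty type we use (H1).

For any other insertion, forget the new orbits. The new half-planes become empty half-planes which go to infinity in corresponding empty sectors. After an isotopy, the given conjugacy maps one onto the other. Change it inside the half-plane so that it matches the new streamlines and their base points. This is possible because the sign of the insertion fixes the direction of the streamline. By (G3), the result is a conjugacy.
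\end{proof}

\subsection{The relations}

\begin{prop}\label{prop:finite}
Let $(U,\ff)$ and $(V,\fg)$ be framed finite subclasses with $U\subset V$, where $U$ may be $\varnothing$. The finite sequences of letters which lead from $(U,\ff)$ to $(V,\fg)$ form exactly one class for $\equiv$.
\end{prop}

\begin{proof}
Each such sequence \emph{follows} a chain, formed by its intermediate subclasses.

\medskip\noindent\textbf{Existence.} There is a chain from $U$ to $V$, by Theorem \ref{theo:chains}. Each step has an adapted frame, by (H3). Lemma \ref{lem:frames} supplies the braids before, between and after the insertions. So every chain is followed by some sequence.

\medskip\noindent\textbf{The two sides of a relation lead between the same framed classes.} This is clear for (R0).

For (R1), the braid $\hat\beta$ can be chosen to be the identity near the new half streamlines and near the ends of the reducing line. So it takes an adapted frame which restricts to $\ff$ to an adapted frame which restricts to $\ff\beta$. Its inverse does the converse.

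For (R2), the second half-plane goes to infinity outside the inner gap of the first insertion. So it can be chosen with interior disjoint from the first half-plane. Both are then bounded by reducing lines, by (G3). Restricting the final frame realizes the two insertions in the other order.

For (R3), the half-planes of a stack can be chosen nested. The largest one contains $k$ disjoint proper streamlines with the same direction. By (G1), it is a half-plane of the model, on which the final frame $\fg$ is horizontal with base points $(0,j)$. Apply the homeomorphism of the move (B) associated with $\beta$. It fixes the initial framed class, so the same stack also leads to the frame $\fg(\beta,\beta)$. The same holds for $\beta^{-1}$, which gives both directions of (R3).

\medskip\noindent\textbf{Two sequences following the same chain are related by $\equiv$.} We use induction on the length of the chain. For length zero, use (R0) and the uniqueness in Lemma \ref{lem:frames}.

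Otherwise let $V=V'+E$ be the last step. Write the sequences as $u\,a\,\gamma$ and $u'a'\gamma'$, where $a,a'$ are insertions and $\gamma,\gamma'$ are braids. The frames reached after $a$ and after $a'$ are both adapted. They differ by a braid $\delta$, and $\gamma=\delta\gamma'$ by Lemma \ref{lem:frames}.

By (H1), the two frames have the same half streamlines in $E$. Each of these is at an extremity of its block, and in each frame their base points coincide. Hence
$$\delta=\hat\beta\,(\rho^m,\rho^m)$$
for some integer $m$. Here $\beta$ is the braid between the two restricted frames of $V'$, and it respects the gap of the insertion. By (R1) and (R3),
$$u\,a\,\gamma\equiv u\,\beta\,a'\,(\rho^m,\rho^m)\,\gamma'\equiv u\,\beta\,a'\,\gamma'.$$
If $V'=\varnothing$, the first step uses (R0) instead of (R1). Finally $u\beta\equiv u'$, by induction.

\medskip\noindent\textbf{A move does not change the class for $\equiv$.} By the previous paragraph, it suffices to compare one sequence for each of the two chains. We take the same letters outside the steps involved in the move.

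For (C), take a frame which avoids both reducing lines, by (H3), with equal base points on each of the two strands. Its restrictions realize the two sides of (R2).

For (B), take a frame $\fg_0$ which avoids the reducing line and is horizontal in the half-plane of the model, with base points $(0,j)$. The old steps are followed by a stack $A$ ending at $\fg_0$. The new steps are followed by the same stack ending at $\fg_0(\beta,\beta)$, hence by $A\,(\beta^{-1},\beta^{-1})$ ending at $\fg_0$. These two sequences are related by (R3).

By Theorem \ref{theo:chains}, any two chains differ by moves. This completes the proof.
\end{proof}

\section{Classification of tame classes}\label{sec:classification}

\begin{lemma}\label{lem:limit}
Two classes described by the same word are conjugate.
\end{lemma}

\begin{proof}
Let $(V_n)$ and $(V'_n)$ be the corresponding subclasses of $f$ and $f'$. Lemma \ref{lem:letter} gives conjugacies $\phi_n$ from $V_n$ to $V'_n$ such that $\phi_{n+1}$ agrees with $\phi_n$ on the arcs of $V_n$.

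Exhaust the plane of $f$ by increasing disks $D_j$, with $D_j\subset V_{n_j}$. The restriction of $\phi_{n_j}$ embeds $D_j$ in the plane of $f'$. It is isotopic to the restriction of $\phi_{n_{j+1}}$, since they agree on arcs. By isotopy extension, we can arrange inductively that each embedding extends the previous one and has an image with geodesic boundary.

Every disk of $f'$ lies in some $V'_n$, hence in one of these images. So the embeddings combine into a homeomorphism of the planes. It conjugates the actions of $f$ and $f'$ on arcs, hence it conjugates $f$ to $f'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
A class described by a word is tame by definition. Conversely, let $f$ be tame. The iterates of larger and larger disks generate an increasing sequence of finite subclasses. Choose a frame on each, and join consecutive ones using Proposition \ref{prop:finite}. The resulting word describes $f$.

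Suppose that $w$ and $w'$ are both blockwise equal to $w''$. Applying Proposition \ref{prop:finite} to each piece shows that $w''$ describes both $f$ and $f'$. By Lemma \ref{lem:limit}, they are conjugate.

Suppose now that $f$ and $f'$ are conjugate. We may assume $f=f'$. Let $(V_i)$ and $(V'_j)$ be the framed subclasses given by $w$ and $w'$. By Corollary \ref{cor:compact}, there are increasing sequences of indices with
$$\varnothing\subset V_{i_1}\subset V'_{j_1}\subset V_{i_2}\subset V'_{j_2}\subset\cdots$$
By Proposition \ref{prop:finite}, there are finite sequences $u_1,v_1,u_2,v_2,\dots$ leading from each of these framed subclasses to the next. Put $w''=u_1v_1u_2v_2\cdots$.

Cut $w$ at the indices $i_n$, and cut $w''$ as $u_1(v_1u_2)(v_2u_3)\cdots$. Corresponding pieces lead between the same framed subclasses, so they are related by $\equiv$. The same holds when we cut $w'$ at the indices $j_n$ and $w''$ as $(u_1v_1)(u_2v_2)\cdots$. Thus $w''$ is blockwise equal to $w$ and to $w'$.
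\end{proof}

\section{Scope of the classification}\label{sec:scope}

\subsection{Proof of Proposition \ref{prop:orders}}

Let $\kappa$ be a cyclic order on $\N$, and realize it by distinct directions $\theta_n$ in the plane. Choose inductively disjoint smooth half-planes $H_n$, where $H_n$ is a thin half strip in the direction $\theta_n$ lying outside the ball of radius $n$.

Identify each $H_n$ with $\{y\geq0\}$, preserving orientations, and put the field $\partial_x$ on it. The $H_n$ are contractible and form a locally finite family. So the angle of this field lifts to a real function, which extends to the plane. We get a vector field without zero, which we make complete by rescaling. Mark one orbit of the time one map inside each $H_n$, and let $f_\kappa$ be the resulting class.

The complements of $\bigcup_{j>n}H_j$ define finite subclasses. Framed by flow lines, they show that $f_\kappa$ is described by a word with insertions only. All have sign $+$, none is made in an inner gap, and their places are prescribed by $\kappa$. This word depends continuously on $\kappa$.

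If $\kappa'$ is isomorphic to $\kappa$, adding the $H_n$ in another order shows that the word of $\kappa'$ also describes $f_\kappa$. So $f_\kappa$ and $f_{\kappa'}$ are conjugate, by Lemma \ref{lem:limit}. Conversely, forget all but three orbits of $f_\kappa$. The six ends have alternating signs, so their cyclic order is the same in every frame, by Lemma \ref{lem:frames}. A conjugacy therefore induces an isomorphism of the cyclic orders.

Finally, to a linear order $L$ on $\N$ we associate the ordered sum
$$\Big(\sum_{l\in L}(\Q+2+\Q)\Big)+3,$$
closed up into a cyclic order, with a fixed enumeration of its underlying set. Its maximal runs of at least two consecutive points are one triple and the pairs. Cutting at the triple and listing the pairs recovers $L$. \qed

\subsection{Proof of Proposition \ref{prop:wild}}

\noindent\textbf{Construction.} For $k\geq1$, let $\ell_k=\R\times\{k\}$. Let $\ell_a$ be the graph of a smooth function on $(-\infty,-1)$ which vanishes for $x\leq-2$, has positive derivative for $x>-2$, and tends to $+\infty$ at $-1$. Let $\ell_c$ be its mirror image in the vertical axis. Orient all these curves by increasing $x$. Each of $\ell_a$ and $\ell_c$ crosses each $\ell_k$ once.

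Smooth all crossings according to the orientations. This gives a locally finite family of disjoint lines. They are flow lines of a flow along which $x$ strictly increases. Near each crossing, join the two lines by a short vertical segment. Choose the speed so that successive segments along each line are separated by integer times, all at least $3$. Let $\Or$ be the union of the orbits of their endpoints under the time one map $\varphi$.

Let $\mu$ be the product of half twists in thin disjoint disks around the segments. Each of these disks is disjoint from its image under $\varphi$. So $h=\mu\varphi$ is a Brouwer homeomorphism, as in Example B of \cite{Bavard}. Its orbits in $\Or$ follow the original curves, and we call them $a$, $c$ and $1,2,\dots$

\medskip\noindent\textbf{Three orbits.} Let $V$ be the class of $h$ relative to the orbits $a$, $c$ and $k$. The six ends of $\ell_a$, $\ell_c$ and $\ell_k$ carry a frame $\ff$ of $V$. Indeed, four of these ends are flow lines. Along the other two, each half twist beyond height $k$ involves a forgotten point, and it only pushes the point of $a$ or $c$ across its disk. The clockwise order of this frame is
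$$a^-,\ k^-,\ a^+,\ c^-,\ k^+,\ c^+ .$$
Let $\alpha_a$ and $\alpha_c$ be arcs between consecutive marked points, far out on the horizontal parts of $\ell_a$ and $\ell_c$. They do not depend on $k$, and they generate the half streamlines $a^-$ and $c^+$ of $\ff$.

\medskip\noindent\textbf{The class is not tame.} Suppose that $\alpha_a$ and $\alpha_c$ lie in a finite subclass of $[h;\Or]$. Choose an orbit $k$ outside this subclass, and forget all orbits except $a$, $c$ and $k$. The disks of the subclass then define a subclass $U$ of $V$ which contains $\alpha_a$ and $\alpha_c$, and whose orbits are $a$ and $c$.

By Theorem \ref{theo:chains}, $V=U+Y$. In an adapted frame $\fg$, the positions $k^-$ and $k^+$ are neighbors.

Forgetting $k$ identifies $U$ with the class of $h$ relative to $a$ and $c$. All blocks of this class have size one, so all its frames have the same half streamlines. Therefore the half streamlines $a^-$ and $c^+$ of $\fg$ are generated by $\alpha_a$ and $\alpha_c$, as in $\ff$.

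In the cylinder of the block $\{a^-,k^-\}$, the loop of $a$ is thus the same for both frames. The side of this loop containing the puncture of $k$ determines the order of the block. The same holds for the block $\{k^+,c^+\}$. So $\fg$ has the cyclic order displayed above, in which $k^-$ and $k^+$ are not neighbors. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{theo:general}}

Choose $\tau\in G$ of degree one, and list the meridians as $m_1,m_2,\dots$ By Lemma \ref{lem:cover}, $K_n=\langle\tau,m_1,\dots,m_n\rangle$ is the group of a finite class, and the inclusions $K_n\subset K_{n+1}$ are coverings. Their union is $G$, and every cusp occurs at some stage.

The group of a strand is free on a boundary element and a meridian. By \eqref{eq:amalgam}, each step of a chain therefore adds one meridian to a free basis. So the group of a class with $r$ orbits is freely generated by one element of degree one and $r$ meridians. It follows that $G$ is locally free. If the class is tame, the nested bases along a word form a free basis of $G$.

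A conjugacy induces an isomorphism $G\to G'$ preserving degrees, meridians and the order of the cusps. By the finite generation just proved, it sends each term of one sequence into a term of the other, and so does its inverse. Hence the sequences are intertwined.

Conversely, an intertwining gives such an isomorphism in the limit. Since cusps are dense, the induced bijection of cusps extends to an equivariant orientation preserving homeomorphism of the circles. Douady and Earle \cite{DE} extend every such circle homeomorphism to a homeomorphism of $\Hy$, naturally with respect to isometries. The extension therefore descends to a homeomorphism from $\R^2-\Or$ to $\R^2-\Or'$. It preserves meridians, so it extends over the marked points. On the circle it conjugates a lift of $f$ to a lift of $f'$, so it conjugates $f$ to $f'$. \qed

\end{document}
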